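\documentclass{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\iso}{\cong}
\renewcommand{\O}{\EuScript{O}}
\newcommand{\scrS}{\EuScript{S}}
\newcommand{\scrE}{\EuScript{E}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\codim}{\mathrm{codim}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Morphisms from projective spaces to quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Complex projective space admits few maps to other varieties of comparable dimension. The basic instance is Lazarsfeld's theorem \cite{lazarsfeld84} that a smooth positive-dimensional image of $\PP^n$ is again $\PP^n$. For maps which are not onto, the question is closely tied to vector bundles. Tango's study of morphisms to Grassmannians \cite{tango74,tango76} produced bundles of unexpectedly small rank. In the other direction, splitting theorems for uniform bundles are proved by showing that certain morphisms between homogeneous spaces are constant; see for instance \cite{fang-li-li}. The usual tool for this is the cohomology ring, together with positivity of Schubert classes \cite{munoz-occhetta-solaconde}.

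Take the target to be a smooth quadric $Q^m \subset \PP^{m+1}$, with $m \geq 1$. We say that $f: \PP^n \rightarrow Q^m$ has degree $d$ if $f^*\O(1) \iso \O(d)$, and always assume that $n,d \geq 1$. Such a morphism is a solution of
\begin{equation} \label{eq:squares}
f_1^2 + \cdots + f_{m+2}^2 = 0
\end{equation}
by forms of degree $d$ in $n+1$ variables, with no common zero other than the origin. The problem is to decide for which $(n,m,d)$ there is a solution. If $m \geq 2n$, one can map to a linear subspace of $Q^m$. For odd $d$ that bound cannot be improved, because of the structure of the integral cohomology ring of the quadric. Even degrees behave differently: there is a degree two morphism $\PP^3 \rightarrow Q^4$, coming from the null-correlation bundle (compare \cite{tango76}). Maps onto quadrics have been studied in detail \cite{paranjape-srinivas,schuhmann,amerik}. However, for even $d$, the only general restriction we know of in the literature is the one given by Lazarsfeld's theorem, namely $m \geq n+1$ for $n \geq 2$.

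This paper gives a lower bound for the codimension $m-n$ which grows linearly with $n$ in each degree, and which solves the problem in degree two. We work over $\C$ throughout.

\begin{theorem} \label{th:main}
If there is a morphism $\PP^n \rightarrow Q^m$ of degree $d$, then
\begin{equation} \label{eq:main}
m \geq n + \frac{n-1}{d}.
\end{equation}
A morphism of degree two exists if and only if $m \geq \lfloor 3n/2 \rfloor$.
\end{theorem}

There is a companion statement which assumes no homogeneity. Let $f = (f_1,\dots,f_N)$ be regular functions, not all zero, on a smooth irreducible variety $X$, and let $Z$ be an irreducible component of their common zero set. The log canonical threshold $\lct_Z(f)$ is the supremum of those $c$ for which $(\sum_i |f_i|^2)^{-c}$ is integrable near a general point of $Z$. For arbitrary functions one has $\lct_Z(f) \leq \codim(Z) \leq N$, with equality throughout for coordinates. A single quadratic relation halves the bound for the sum of the two invariants.

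\begin{theorem} \label{th:local}
If $q(f_1,\dots,f_N) = 0$ for a nondegenerate quadratic form $q$ on $\C^N$, then
\begin{equation} \label{eq:local}
\codim(Z) + \lct_Z(f) \leq N.
\end{equation}
Equality occurs for every codimension between $N/2$ and $2N/3$.
\end{theorem}

One consequence is a Bertini theorem which needs no general position hypothesis. In the language of \cite{ananyan-hochster}, it is a lower bound for strength.

\begin{corollary} \label{th:bertini}
Let $\phi = (\phi_0,\dots,\phi_n)$ be forms of degree $d$ which define an endomorphism of $\PP^n$, and let $q$ be a nondegenerate quadratic form on $\C^{n+1}$. If $q(\phi) = g_1h_1 + \cdots + g_sh_s$ for forms $g_i,h_i$ of positive degree, then $s \geq (n+1)/2d$. In particular, if $n \geq 2d$, the preimage under $\phi$ of every smooth quadric is reduced and irreducible.
\end{corollary}

Both theorems come from studying a matrix factorization of zero which is associated to \eqref{eq:squares}. The next section outlines the argument. Theorem \ref{th:main} is false in characteristic two, and Corollary \ref{th:bertini} is false in every positive characteristic (Remark \ref{th:frobenius}).

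The existence problem is not settled here for even $d \geq 4$. In those degrees, the smallest possible $m$ lies between the bound \eqref{eq:main} and $\lfloor 3n/2 \rfloor$, and we do not know its value. The first undecided case is $\PP^4 \rightarrow Q^5$, where pulling back a Cayley bundle \cite{ottaviani90} would yield an indecomposable rank two bundle on $\PP^4$. The situation resembles that of Hartshorne's conjecture on complete intersections \cite{hartshorne74}, which involves the same ratio $3/2$, and which is known for varieties cut out by quadrics \cite{ionescu-russo}.

\section{Overview}

Let $V$ be a vector space of dimension $N = m+2$, with a nondegenerate quadratic form $q$. Write $Q \subset \PP(V)$ for the quadric of isotropic lines, and set $A = \C[x_0,\dots,x_n]$. We identify a degree $d$ morphism $\PP^n \rightarrow Q$ with an element $f \in V \otimes A_d$ which vanishes only at the origin and satisfies $q(f) = 0$.

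Clifford multiplication on spinors is a matrix factorization of $q$, see \cite{eisenbud80,buchweitz-eisenbud-herzog}. Substituting $f$ turns it into a differential on a free $A$-module. The homology $H(f)$ of that differential is a finite-dimensional graded vector space. Let $w(f)$ be its width, meaning the difference between the highest and lowest degrees in which it is nonzero. For $d \geq 2$, we will prove that
\begin{equation} \label{eq:sandwich}
d-2 \;\leq\; w(f) \;\leq\; (m-n+1)d - n - 1.
\end{equation}
Comparing the outer terms gives \eqref{eq:main}. The lower bound is a computation with Hilbert series, carried out in Section \ref{sec:matrix}.

For the upper bound, we identify $H(f)$ with the intermediate cohomology of the pullback of the spinor bundle. That bundle has rank exponential in $N$, so vanishing theorems which involve its rank or determinant are too weak. We instead write it as the direct image of a line bundle on a variety of isotropic flags (Section \ref{sec:spinor}). Kodaira vanishing then applies after a twist by about $N/2$ hyperplane classes. This bounds the degrees of $H(f)$ from above, and Serre duality bounds them from below (Section \ref{sec:vanishing}). Passing to a flag bundle in this way is a standard device, see \cite{demailly88}.

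Section \ref{sec:local} adapts the argument to a log resolution, in order to prove Theorem \ref{th:local}. That part is modelled on the use of Skoda complexes in \cite{ein-lazarsfeld,lazarsfeld-lee}, with the two-periodic spinor complex taking the place of the Koszul complex. Section \ref{sec:quadratic} contains the examples which show sharpness.

\section{Spinor bundles\label{sec:spinor}}

In this section $\dim(V) = 2k$, with $k \geq 2$. The material is classical \cite{chevalley,ottaviani88}, but the precise twists matter later, so we go through them. Write $V = L \oplus L^\vee$ with $q(u,\xi) = \xi(u)$. The spinor module is the exterior algebra $\Sigma = \Lambda(L)$, with Clifford multiplication
\begin{equation}
c(u,\xi) = u \wedge \cdot + \iota_\xi.
\end{equation}
These operators are odd for the $\Z/2$-grading of $\Sigma$, and satisfy
\begin{equation} \label{eq:clifford}
c(v)^2 = q(v)\,\id, \qquad c(v)c(w) + c(w)c(v) = \langle v,w \rangle\, \id,
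\end{equation}
where $\langle v,w \rangle = q(v+w)-q(v)-q(w)$. They identify the Clifford algebra of $V$ with $\mathrm{End}(\Sigma)$. Over $Q$, Clifford multiplication is a map $\Sigma \otimes \O \rightarrow \Sigma \otimes \O(1)$. Denote its kernel by $S$; this is the sum of the two usual spinor bundles.

\begin{lemma} \label{th:sequence}
$S$ is locally free of rank $2^{k-1}$, satisfies $S^\vee \iso S(1)$, and fits into an exact sequence
\begin{equation} \label{eq:sequence}
0 \rightarrow S \longrightarrow \Sigma \otimes \O \longrightarrow S(1) \rightarrow 0.
\end{equation}
\end{lemma}

\proof Given an isotropic $v \neq 0$, choose $w$ with $\langle v,w \rangle = 1$. Then \eqref{eq:clifford} shows that $\ker c(v) = \im\, c(v)$, which gives the rank and the exact sequence. Next, let $a \mapsto a^t$ be the anti-automorphism of $\Lambda(L)$ which is the identity on $L$, and let $\beta(a,b)$ be the top degree component of $a^t \wedge b$. This pairing is nondegenerate and satisfies $\beta(c(v)a,b) = \beta(a,c(v)b)$. The orthogonal complement of $\im\, c(v)$ is therefore $\ker c(v)$. Hence $S$ is its own orthogonal complement, and $S^\vee \iso (\Sigma \otimes \O)/S \iso S(1)$. \qed

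Let $G$ be the variety of $k$-dimensional isotropic subspaces $M \subset V$, including both connected components. We also write $M$ for the tautological bundle on it. The spinors annihilated by all elements of a given $M$ form a line, and these lines make up a subbundle $P^{-1} \subset \Sigma \otimes \O_G$. We need the following standard facts. The tangent bundle of $G$ is $\Lambda^2(M^\vee)$. The line bundle $P$ is very ample, and $P^{-2} \iso \det(M)$. Finally, by the Borel-Weil-Bott theorem,
\begin{equation} \label{eq:borel-weil}
\Sigma^\vee \stackrel{\iso}{\longrightarrow} H^0(G,P), \qquad H^i(G,P) = 0 \text{ for $i>0$.}
\end{equation}
All of this also holds for $k = 1$, when $G$ consists of two points.

Given a smooth variety $Y$ and a morphism $g: Y \rightarrow Q$, set
\begin{equation}
\tilde{Y} = \{ (y,M) \in Y \times G \;:\; g(y) \subset M \} \stackrel{\pi}{\longrightarrow} Y.
\end{equation}
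The map $\pi$ is smooth and projective, since it is pulled back from a homogeneous fibre bundle over $Q$. If $g(y) = \ell$, the fibre over $y$ is the variety of maximal isotropic subspaces of $\ell^\perp/\ell$. We continue to write $P$ for the pullback of that line bundle to $\tilde{Y}$.

\begin{lemma} \label{th:direct-image}
$\pi_*(\omega_{\tilde{Y}/Y} \otimes P^{2k-3}) \iso g^*(S(k-1))$, and the higher direct images vanish.
\end{lemma}

\proof Take an isotropic line $\ell$. By \eqref{eq:clifford}, elements of $\ell^\perp$ preserve the fibre $S_\ell$, and elements of $\ell$ act on it by zero. Thus $S_\ell$ is a Clifford module for $\ell^\perp/\ell$. Having dimension $2^{k-1}$, it must be the spinor module. For $M \supset \ell$, the line $P^{-1}_M$ lies in $S_\ell$, and is the line annihilated by $M/\ell$. Applying \eqref{eq:borel-weil} to $\ell^\perp/\ell$, and using cohomology and base change, we find that $g^*S^\vee \rightarrow \pi_*P$ is an isomorphism, and that $R^i\pi_*P = 0$ for $i>0$.

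The relative tangent bundle of $\pi$ is $\Lambda^2((M/\ell)^\vee)$. Here $M/\ell$ has rank $k-1$, and $\ell$ is the pullback of $\O_Q(-1)$. Therefore
\begin{equation}
\omega_{\tilde{Y}/Y} \iso \det(M/\ell)^{k-2} \iso P^{-2(k-2)} \otimes \pi^*g^*\O(k-2).
\end{equation}
It follows that $\omega_{\tilde{Y}/Y} \otimes P^{2k-3} \iso P \otimes \pi^*g^*\O(k-2)$. Now use the projection formula, together with $S^\vee(k-2) \iso S(k-1)$. \qed

\section{Matrix factorizations\label{sec:matrix}}

We now allow $N = \dim(V)$ to have either parity. Let $\Sigma$ be the spinor module of $V$ if $N$ is even, and that of the orthogonal sum $V \oplus \C$ if $N$ is odd. Given a morphism $f: \PP^n \rightarrow Q$ of degree $d$, consider
\begin{equation}
D = c(f): \Sigma \otimes A \longrightarrow \Sigma \otimes A.
\end{equation}
This raises the polynomial degree by $d$, and $D^2 = q(f) = 0$. Define $H(f) = \ker D/\im\, D$, graded by polynomial degree. By \eqref{eq:clifford}, multiplication with any component $\langle f,w \rangle$ of $f$ is nullhomotopic. These components generate an ideal of finite codimension in $A$, so $H(f)$ is finite-dimensional.

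\begin{lemma} \label{th:lower}
Suppose that $d \geq 2$. Then the degrees in which $H(f)$ is nonzero occupy at least $d-1$ residue classes modulo $d$. In particular $H(f) \neq 0$, and $w(f) \geq d-2$.
\end{lemma}

\proof Write $h(t)$ and $b(t)$ for the Hilbert series of $H(f)$ and $\im\, D$. Then
\begin{equation}
\frac{\dim(\Sigma)}{(1-t)^{n+1}} = h(t) + (1+t^{-d})\, b(t).
\end{equation}
Since $(1-t)^{n+1}b(t)$ is a polynomial, we get a congruence of Laurent polynomials
\begin{equation} \label{eq:congruence}
(1-t)^{n+1} h(t) \equiv \dim(\Sigma) \;\; \mathrm{mod} \; 1+t^d.
\end{equation}
Consider antiperiodic sequences, meaning real sequences $(u_j)_{j \in \Z}$ with $u_{j+d} = -u_j$. The operator $(\Delta u)_j = u_j - u_{j-1}$ is injective on those. One such sequence is
\begin{equation}
a_j = \sum_{i \in \Z} (-1)^i \dim H(f)_{j+id}.
\end{equation}
According to \eqref{eq:congruence}, $\Delta^{n+1}a$ takes the value $\dim(\Sigma)$ at $j = 0$, and vanishes at $j = 1,\dots,d-1$. By injectivity of $\Delta$, this implies that $\Delta^n a$ takes the constant value $\dim(\Sigma)/2$ at $j = 0,\dots,d-1$.

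Call an antiperiodic sequence good if it has $d-1$ consecutive positive terms, followed by a nonnegative one. We have just seen that $\Delta^n a$ is good. We claim that if $\Delta u$ is good, then so is $u$. After shifting indices, the assumption says that
\begin{equation}
u_0 < u_1 < \cdots < u_{d-1} \leq u_d = -u_0.
\end{equation}
Hence $u_0 < 0 < u_d$. Let $i \in \{1,\dots,d\}$ be the least index with $u_i > 0$. Then $u_i,\dots,u_d$ are positive. For $0 \leq j \leq i-2$ we have $u_j < u_{i-1} \leq 0$, so $u_{d+j} > 0$. Finally, $u_{d+i-1} = -u_{i-1} \geq 0$. This proves the claim. By induction $a$ is good, hence nonzero on at least $d-1$ residue classes. \qed

Questions of parity will be handled by doubling. Using two sets of variables $x,x'$, define
\begin{equation}
(f \oplus f)(x,x') = (f(x),f(x')).
\end{equation}
This is a degree $d$ morphism from $\PP^{2n+1}$ to the quadric in $\PP(V \oplus V)$.

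\begin{lemma} \label{th:double}
For $d \geq 2$, we have $w(f \oplus f) = 2w(f)$.
\end{lemma}

\proof Let $\epsilon$ be the parity operator on $\Sigma$. Then $c(v) \otimes \id + \epsilon \otimes c(v')$ makes $\Sigma \otimes \Sigma$ into a Clifford module for $V \oplus V$. The Clifford algebra of that space is a matrix algebra, so $\Sigma \otimes \Sigma$ is a sum of copies of its spinor module. Substitute $f \oplus f$, and apply the K\"unneth formula for $\Z/2$-graded complexes of vector spaces. The result is that $H(f) \otimes H(f)$ is a sum of copies of $H(f \oplus f)$, compatibly with polynomial degrees. \qed

\section{A vanishing theorem\label{sec:vanishing}}

The next statement is where characteristic zero enters.

\begin{proposition} \label{th:window}
Suppose that $\dim(V) = 2k \geq 4$ and $n \geq 2$. If $H(f)_j \neq 0$, then
\begin{equation}
(n+1-k)d \;\leq\; j \;\leq\; kd - n - 1.
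\end{equation}
\end{proposition}

\proof Set $\scrS = f^*S$. From Lemma \ref{th:sequence} we get $\scrS^\vee \iso \scrS(d)$, as well as exact sequences
\begin{equation}
0 \rightarrow \scrS(t) \longrightarrow \Sigma \otimes \O_{\PP^n}(t) \longrightarrow \scrS(t+d) \rightarrow 0.
\end{equation}
The space $H^0(\scrS(j))$ is the degree $j$ part of $\ker D$. Line bundles on $\PP^n$ have no cohomology in degrees $1,\dots,n-1$. Hence, the connecting maps yield isomorphisms
\begin{equation} \label{eq:staircase}
H(f)_j \iso H^i(\scrS(j-id)) \quad \text{for $1 \leq i \leq n-1$.}
\end{equation}

Apply Lemma \ref{th:direct-image} with $Y = \PP^n$. Since $\omega_Y = \O(-n-1)$, it gives
\begin{equation}
H^1(\scrS(j-d)) \iso H^1\big(\tilde{Y},\, \omega_{\tilde{Y}} \otimes P^{2k-3} \otimes \pi^*\O(j-kd+n+1)\big).
\end{equation}
If $j \geq kd-n$, the line bundle by which $\omega_{\tilde{Y}}$ is twisted is the restriction of an ample one on $\PP^n \times G$. Kodaira vanishing, applied to each connected component of $\tilde{Y}$, then shows that $H(f)_j = 0$. This is the upper bound.

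For the lower bound, take $i = n-1$ in \eqref{eq:staircase} and use Serre duality:
\begin{equation}
\begin{aligned}
H(f)_j^\vee & \iso H^1\big(\scrS^\vee((n-1)d-j-n-1)\big) \\
& \iso H^1\big(\scrS(nd-j-n-1)\big) \iso H(f)_{(n+1)(d-1)-j}.
\end{aligned}
\end{equation}
If this is nonzero, the upper bound says that $(n+1)(d-1)-j \leq kd-n-1$, which is equivalent to $j \geq (n+1-k)d$. \qed

\begin{corollary} \label{th:upper}
Every morphism $f: \PP^n \rightarrow Q^m$ of degree $d \geq 2$ satisfies
\begin{equation}
w(f) \leq (m-n+1)d-n-1.
\end{equation}
\end{corollary}

To see this, apply Proposition \ref{th:window} to $f \oplus f$. That replaces $n$ by $2n+1 \geq 3$, and $k$ by $N = m+2$. The nonzero degrees of $H(f \oplus f)$ therefore lie between $(2n+2-N)d$ and $Nd-2n-2$. The difference between those numbers is $2(N-n-1)d - 2(n+1)$, and Lemma \ref{th:double} completes the argument. Both halves of \eqref{eq:sandwich} are now established.

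\section{Log canonical thresholds\label{sec:local}}

Take $f: X \rightarrow V$ with $q(f) = 0$, and a component $Z$ of $f^{-1}(0)$, as in Theorem \ref{th:local}. Write $r = \codim(Z)$. We may assume that $X$ is affine. Let $\mu: Y \rightarrow X$ be a projective log resolution of the ideal generated by the components of $f$, which is an isomorphism away from $f^{-1}(0)$. The ideal pulls back to $\O_Y(-E)$ for an effective divisor $E = \sum_i e_i E_i$. Write $K = \sum_i \kappa_i E_i$ for the relative canonical divisor. After shrinking $X$ around the generic point of $Z$, we can assume that $f^{-1}(0) = Z$, and that every $E_i$ maps onto $Z$. Then
\begin{equation} \label{eq:lct}
\lct_Z(f) = \min_i \frac{\kappa_i+1}{e_i},
\end{equation}
and $|f|^{-2c}$ is locally integrable on all of $X$ for $c < \lct_Z(f)$; see \cite[Section 9.3]{lazarsfeld04}.

We start with two reductions. If $2r \leq N$, then \eqref{eq:local} follows from the general inequality $\lct_Z(f) \leq r$. Suppose that $2r > N$, and consider
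\begin{equation}
f^{\oplus 4}: X^4 \longrightarrow V^{\oplus 4}.
\end{equation}
This is again isotropic, and its zero set $Z^4$ is irreducible of codimension $4r$. For $c > 0$ we have
\begin{equation}
\Big( \sum_{i=1}^4 |f(x_i)|^2 \Big)^{-4c} \leq \prod_{i=1}^4 |f(x_i)|^{-2c}.
\end{equation}
Hence, the threshold of $f^{\oplus 4}$ is at least $4\,\lct_Z(f)$, and it is enough to prove \eqref{eq:local} for $f^{\oplus 4}$. Since $4r \geq 2N+2$, this means that we may assume from now on that
\begin{equation} \label{eq:assumption}
N = 2k, \qquad r \geq k+2.
\end{equation}
Krull's height theorem gives $r \leq 2k$, so that $k \geq 2$ and $r \geq 4$.

The map $f$ induces a morphism $g: Y \rightarrow Q$ with $g^*\O(1) = \O_Y(-E)$. Set $\scrS = g^*S$. Then $\scrS^\vee \iso \scrS(-E)$, and \eqref{eq:sequence} becomes
\begin{equation} \label{eq:local-sequence}
0 \rightarrow \scrS \longrightarrow \Sigma \otimes \O_Y \longrightarrow \scrS(-E) \rightarrow 0.
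\end{equation}

\begin{lemma} \label{th:local-vanishing}
$H^i(Y,\scrS(K-tE)) = 0$ for all integers $i \geq 1$ and $t \geq 0$ such that $i+t \geq k$.
\end{lemma}

\proof We use the relative Kawamata-Viehweg theorem \cite[Theorem 1-2-3]{kawamata-matsuda-matsuki}, in the following form. Let $\rho: W \rightarrow X$ be a projective surjective morphism from a smooth variety, and let $B$ be a line bundle on $W$ which is $\rho$-nef, and big on the general fibre. Then $R^i\rho_*(\omega_{W/X} \otimes B) = 0$ for $i>0$. Since $X$ is affine, this is the same as vanishing of higher cohomology on $W$. The first application is to $W = Y$. There, $\O_Y(-E)$ is globally generated, and so
\begin{equation} \label{eq:line-vanishing}
H^i(Y,\O_Y(K-tE)) = 0 \quad \text{for $i \geq 1$, $t \geq 0$.}
\end{equation}

Suppose that $t \geq k-1$. By Lemma \ref{th:direct-image},
\begin{equation}
H^i(Y,\scrS(K-tE)) \iso H^i\big(\tilde{Y},\, \omega_{\tilde{Y}/X} \otimes P^{2k-3} \otimes \pi^*\O_Y(-(t-k+1)E)\big).
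\end{equation}
The line bundle by which $\omega_{\tilde{Y}/X}$ is twisted is globally generated, and ample on the general fibre of $\tilde{Y} \rightarrow X$. Applying the vanishing theorem to each connected component of $\tilde{Y}$ proves the result in this case, which includes all cases with $i = 1$.

For $i \geq 2$, tensor \eqref{eq:local-sequence} with $\O_Y(K-tE)$. In view of \eqref{eq:line-vanishing}, the connecting map
\begin{equation}
H^{i-1}(Y,\scrS(K-(t+1)E)) \longrightarrow H^i(Y,\scrS(K-tE))
\end{equation}
is onto, and its source vanishes by induction on $i$. \qed

Let $R$ be the local ring of $X$ at the generic point of $Z$, which is regular of dimension $r$. Replace $Y$ by its base change to $\mathrm{Spec}(R)$. Lemma \ref{th:local-vanishing} remains true, since cohomology commutes with localization. The support of $E$ is now the closed fibre, and its complement $U$ is the punctured spectrum of $R$.

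\begin{lemma} \label{th:local-nonvanishing}
$H^i(U,\scrS) \neq 0$ for $1 \leq i \leq r-2$.
\end{lemma}

\proof Take $D = c(f)$, acting on $\Sigma \otimes R$. We have $H^0(U,\O) = R$, and $H^i(U,\O) = 0$ for $1 \leq i \leq r-2$. Restrict \eqref{eq:local-sequence} to $U$, and argue as in \eqref{eq:staircase}. This shows that each group in the statement is isomorphic to $\ker D/\im\, D$. If that vanished, then
\begin{equation}
\cdots \stackrel{D}{\longrightarrow} \Sigma \otimes R \stackrel{D}{\longrightarrow} \Sigma \otimes R \stackrel{D}{\longrightarrow} \Sigma \otimes R
\end{equation}
would be an infinite free resolution of $\mathrm{coker}\, D$. It would be minimal, because the entries of $D$ lie in the maximal ideal. That is impossible over a regular local ring. \qed

Set $j = r-k-1$ and $s = 2k-r \geq 0$. By \eqref{eq:assumption}, $1 \leq j \leq r-2$. Grothendieck duality for $\mu$, combined with local duality for $R$ \cite{hartshorne66}, says that for any vector bundle $\scrE$ on $Y$, the local cohomology group $H^i_E(Y,\scrE)$ is the Matlis dual of $H^{r-i}(Y,\scrE^\vee(K))$. In particular, $H^{j+1}_E(Y,\scrS(-E))$ is dual to $H^k(Y,\scrS(K))$, which vanishes by Lemma \ref{th:local-vanishing}. Therefore, the restriction map
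\begin{equation} \label{eq:restrict}
H^j(Y,\scrS(-E)) \longrightarrow H^j(U,\scrS)
\end{equation}
is onto. By Lemma \ref{th:local-nonvanishing}, it is nonzero.

Suppose that $\lct_Z(f) > s$. Since $s$ is an integer, \eqref{eq:lct} implies that $\kappa_i \geq se_i$ for all $i$, which means that $K-sE$ is effective. We then have an inclusion $\scrS(-E) \subset \scrS(K-(s+1)E)$, which is the identity over $U$. Hence \eqref{eq:restrict} factors through
\begin{equation}
H^j(Y,\scrS(K-(s+1)E)).
\end{equation}
But $j + (s+1) = k$, so this group vanishes by Lemma \ref{th:local-vanishing}, which is a contradiction. Thus $\lct_Z(f) \leq s = N-r$, which is \eqref{eq:local}.

To obtain Corollary \ref{th:bertini}, take $X = \C^{n+1}$ and $f = (\phi,g_1,h_1,\dots,g_s,h_s)$. These $n+1+2s$ functions satisfy a nondegenerate quadratic relation, and their only common zero is the origin. We have $|f(x)| \geq |\phi(x)| \geq C|x|^d$ for some $C>0$, so the threshold is at least $(n+1)/d$. Then \eqref{eq:local} gives $(n+1)/d \leq 2s$. For $n \geq 2d$ this rules out $s \leq 1$, so $q(\phi)$ is an irreducible polynomial.

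\section{The quadratic case\label{sec:quadratic}}

Our examples are orthogonal sums, in separate variables, of two isotropic maps:
\begin{equation}
\begin{array}{l|l|l|c|c|c}
& \text{map} & \text{quadratic form} & N & \codim & \lct \\ \hline
\text{line} & z \mapsto (z,0) & v_1v_2 & 2 & 1 & 1 \\
\text{conic} & (x,y) \mapsto (x^2,xy,y^2) & v_1v_3 - v_2^2 & 3 & 2 & 1
\end{array}
\end{equation}
The sum of $a$ lines and $b$ conics has $N = 2a+3b$, and vanishes only at the origin, which has codimension $r = a+2b$. Give the $z$ variables weight $1$, and the others weight $1/2$. Then the map is homogeneous of weight $1$, so its threshold is the sum of the weights, which is $a+b = N-r$. Any pair $(N,r)$ with $N/2 \leq r \leq 2N/3$ arises in this way, by taking $a = 2N-3r$ and $b = 2r-N$. This completes the proof of Theorem \ref{th:local}.

\begin{lemma} \label{th:examples}
For every even $d$ and every $m \geq \lfloor 3n/2 \rfloor$, there is a morphism $\PP^n \rightarrow Q^m$ of degree $d$.
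\end{lemma}

\proof If $n+1 = 2b$, the sum of $b$ conics is a degree two morphism to a quadric of dimension $3b-2 = \lfloor 3n/2 \rfloor$. If $n+1 = 2b+1$, add one more summand $z \mapsto (z^2,0)$. The quadric then has dimension $3b = \lfloor 3n/2 \rfloor$. For larger $m$, compose with a linear embedding of quadrics. For larger $d$, raise all variables to the power $d/2$. \qed

The same identity shows that Corollary \ref{th:bertini} is sharp when $d = 2$ and $n+1$ is divisible by four. Namely, let $\phi$ square each coordinate, and choose $q$ so that $q(\phi)$ is a sum of $(n+1)/4$ terms of the form $x^2y^2 - z^2w^2 = (xy-zw)(xy+zw)$.

\begin{remark} \label{th:frobenius}
In characteristic two, $\sum_{i=1}^b x_i^2y_i^2 = (\sum_{i=1}^b x_iy_i)^2$. This gives the classical inseparable morphism $\PP^{2b-1} \rightarrow Q^{2b-1}$ of degree two, used for $b = 3$ in \cite{tango76}. It violates \eqref{eq:main} for all $b \geq 2$. In any characteristic $p$, the Frobenius endomorphism of $\PP^n$ has degree $p$, and the preimage of a quadric under it is nonreduced for every $n$.
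\end{remark}

It remains to collect the results. Let $f: \PP^n \rightarrow Q^m$ have degree $d$. Then $f$ is finite, so $n \leq m$. If $2n > m$, the $n$-th power of the hyperplane class is divisible by two in $H^{2n}(Q^m;\Z)$, and pulling back shows that $d^n$ is even. This is the well-known fact, mentioned in the Introduction, that $m \geq 2n$ for odd $d$. It covers \eqref{eq:main} for $d = 1$. For $d \geq 2$, Lemma \ref{th:lower} and Corollary \ref{th:upper} give
\begin{equation}
d-2 \leq (m-n+1)d-n-1,
\end{equation}
which says that $(m-n)d \geq n-1$. For $d = 2$, that inequality is equivalent to $m \geq \lfloor 3n/2 \rfloor$, and Lemma \ref{th:examples} supplies a morphism whenever it holds. This proves Theorem \ref{th:main}.

\end{document}
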